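# Thermodynamics of the $t$-$J$ Ladder: An Asymptotically Exact Calculation of the Binding Energy, Spin Gap and Susceptibility at Finite Doping

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spin gaps and the magnetic susceptibility of the doped two-leg $t$-$J$ ladder are determined rigorously for large rung exchange $J'$, uniformly in the length and down to zero temperature. The energy of an unpaired electron is set by a bubble of empty rungs. The hole pair binding energy is $J'-6t+3(2\pi^2tp^2)^{1/3}$ up to a smaller error, where $p$ is the pressure of an XXZ chain, and it decreases with doping. Matching upper and lower bounds show that half of this expression is the activation energy of the susceptibility. The lowest triplet lies below the threshold for two separate quasiparticles.

---

Strong coupling perturbation theory describes a $t$-$J$ ladder with one or two holes [1], but its errors grow with the length once the hole density $n_h$ is finite. The doping dependence of the gaps has therefore come from numerical work and mean field theory. Ammon, Troyer, Rice and Shibata [2] stabilized the finite temperature density matrix renormalization group and fitted the susceptibility $\chi$ at $J'=5t$. Their quasiparticle (QP) gap grew with doping, an effect they singled out for further study. Mean field theory gives a decreasing gap [3]. In this Letter we derive the leading doping and temperature dependence of the QP gap at large $J'$, with a controlled error, together with the gap to each higher spin.

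Our method starts from Grover's recent bound on winding world lines in the Hubbard model [4]. We keep the operator structure of the lines, which makes the bound sharp enough to resolve the doping dependence. A separate argument supplies the matching lower bound on $\chi$.

The system is an open ladder of $L$ rungs with grand canonical Hamiltonian

$$
K=-t\sum_{\langle ij\rangle,\sigma}(\tilde c^\dagger_{i\sigma}\tilde c_{j\sigma}+{\rm H.c.})+\sum_{\langle ij\rangle}J_{ij}\Big({\bf S}_i\cdot{\bf S}_j-\frac{n_in_j}{4}\Big)-\mu N. \tag{1}
$$

Here $\tilde c$ excludes double occupancy, $t>0$, and $J_{ij}$ equals $J'>0$ on the rungs and $J\ge0$ on the legs. Put $\nu=2\mu+J'$. A rung can be empty (a hole pair, energy $0$), a singlet (energy $-\nu$), a bonding or antibonding QP (energy $(J'-\nu)/2\mp t$), or a triplet (energy $J'-\nu$). To second order the singlets are hard core bosons [1],

$$
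K_B=-t^*\sum_x(b_x^\dagger b_{x+1}+{\rm H.c.})+V^*\sum_xm_xm_{x+1}-(\nu+2t^*)\sum_xm_x, \tag{2}
$$

with $m_x=b_x^\dagger b_x$, $t^*=2t^2/J'$ and $V^*=2t^*-J/2$. This is the XXZ chain in a field [5]. Its pressure is $p=\lim_L (T/L)\ln{\rm Tr}\,e^{-\beta K_B}$, where $\beta=1/T$. At $T=0$ it is minus the ground state energy per rung.

Let $\Delta_k$ be the lowest eigenvalue of $K$ with $S^z=k/2$, measured from the ground state. Thus $\Delta_1$ is the QP gap, $E_B=2\Delta_1$ the binding energy and $\Delta_2$ the triplet gap. Let $\chi=\beta\langle (S^z)^2\rangle/2L$, and define

$$
\eta=\max\Big\{\frac{t^2}{J'},J,|\nu|,T\Big\},\quad \varepsilon_0=\frac{J'}2-3t,\quad E_p=\frac32(2\pi^2tp^2)^{1/3},\quad \sigma_k=\sum_{j=1}^kj^2. \tag{3}
$$

**Theorem.** *Fix $a>0$ and an integer $k\ge1$. There are constants $C,\delta>0$ such that the following holds whenever $\eta\le\delta t$, $p\ge a\eta$ and $L\ge C(t/\eta)^{1/3}$. At $T=0$,*

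$$
\big|\Delta_k-k\varepsilon_0-\sigma_k^{1/3}E_p\big|\le C\eta, \tag{4}
$$

*and at $T>0$,*

$$
\big|-T\ln(T\chi)-\varepsilon_0-E_p\big|\le C\eta\ln(t/\eta). \tag{5}
$$

The term $E_p$ is of order $t^{1/3}\eta^{2/3}$, so it dominates both errors. It carries the leading dependence on doping and temperature. The bounds are uniform in $L$ and therefore apply to the infinite ladder.

The physical picture is as follows. A QP passes an empty rung with amplitude $t$, but a singlet only with amplitude $t/2$. It therefore gains energy by clearing $\ell$ rungs. This costs $p\ell$ and leaves a confinement energy $\pi^2t/\ell^2$, and the minimum of the sum is $E_p$. If $k$ parallel spins share the bubble, the confinement energy is multiplied by $\sigma_k$. The same balance is familiar from ferrons, Nagaoka polarons and spin bags [6]. What has to be proved is that no other state does better, although the surrounding pair liquid may be gapless.

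We begin with some elementary inequalities. Below, $C$ and $c$ are positive constants depending only on $a$ and $k$, and $\eta/t$ is small, so that $J'\gg t$. A Jordan-Wigner transformation turns the ladder into a chain of nine-state rungs, with SU(2) invariant bond terms of norm at most $v=Ct$.

Give a rung the weight $w=0$ if it is empty or a singlet, $w=1$ if it is a QP, and $w=2$ if it is a triplet. For $w>0$ its energy is at least $gw$, with $g=J'/2-2t$. Let $D_x$ project on $w_x>0$. For a set $A$ of rungs, $K_A$ contains the terms inside $A$, and $Z_A={\rm Tr}\,e^{-\beta K_A}$. We write $Z$ for the whole ladder and $Z_\ell$ for $\ell$ consecutive rungs.

Suppose that $Y$ is Hermitian, $\|Y\|\le Ct$, and $(1-D)Y(1-D)=0$ for a projector $D$. Completing a square gives

$$
\pm Y\le C\eta+\tfrac18J'D. \tag{6}
$$

A hop onto or off rung $x$ cannot connect two states with $w_x=0$. Hence (6) applies with $D=D_x$, and

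$$
K_A\ge K_{A\setminus x}+\tfrac14J'D_x-C\eta . \tag{7}
$$

In a product of Gibbs states of disjoint sets, the hopping between the sets has zero mean, and the exchange is nonpositive. The Peierls-Bogoliubov inequality then gives

$$
Z_AZ_B\le Z_{A\cup B},\qquad\text{and so}\quad 1\le Z_A\le Z. \tag{8}
$$

Removing one rung with (7) gives $Z_{\ell+\ell'}\le e^{C\beta\eta}Z_\ell Z_{\ell'}$. By subadditivity the pressure $P=\lim(T/\ell)\ln Z_\ell$ of the ladder obeys

$$
P\ell-C\eta\le T\ln Z_\ell\le P\ell,\qquad P\le C\eta,\qquad \langle D_x\rangle\le C\eta/J'. \tag{9}
$$

For the last bound, note that ${\rm Tr}\,e^{-\beta(K-J'D_x/4)}\le e^{C\beta\eta}Z$ by (7) and (8), and use the Peierls-Bogoliubov inequality again. The first two bounds extend to $T=0$ by continuity.

The hard core boson model gives the pressure accurately:

$$
|P-p|\le C\eta^2/t. \tag{10}
$$

To see this, put $W=\sum_xw_x$ and split the hopping into parts $h_0$ and $h_\pm$ which change $W$ by $0$ and $\pm2$, as in Ref. [7]. Then $K=J'W/2+h_0+h_++h_-+K'$, where $K'$ consists of the leg exchange and $-\nu N/2$. With $G=(h_+-h_-)/J'$, Taylor's formula gives

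$$
e^GKe^{-G}=\tfrac12J'W+h_0+K'+[G,h_0]+[h_+,h_-]/J'+R. \tag{11}
$$

The remainder is bounded by nested commutators of local sums, so $\|R\|\le CL\eta^2/t$.

On the subspace $W=0$, a singlet next to an empty rung gains $t^*$ and moves with amplitude $t^*$, and two adjacent singlets gain $J/2$. The compression of (11) without $R$ is thus $K_B$, up to end terms. This proves $P\ge p-C\eta^2/t$.

For the converse, let $Y$ be a local Hermitian term of the four middle operators in (11), and let $\Pi$ project on $w=0$ throughout its support. Since $\|Y\|\le Ct$ and $\|\Pi Y\|\le C\eta$,

$$
Y\ge\Pi Y\Pi-C\eta^2/t-Ct(1-\Pi).
$$

The last term is absorbed by $J'W/2$. The resulting operator conserves the set of rungs with $w>0$. Each such rung has seven states, costs at least $J'/4$, and removes terms of total norm $O(\eta)$ from $K_B$. Therefore $P\le p+C\eta^2/t+7Te^{-\beta J'/5}$, which completes (10).

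It follows that $P\ge a\eta/2$ and $|E_P-E_p|\le C\eta$. From now on we work with $P$ and set

$$
E=k\varepsilon_0+\sigma_k^{1/3}E_P\le kJ'/2,
$$

with $k=1$ when $\chi$ is discussed.

We now turn to the upper bound on $\chi$ and the lower bound on $\Delta_k$. Expand $Z$ in powers of the bond terms, using rung eigenstates with definite $S^z$. The series converges absolutely at finite $L$ and $\beta$. A history consists of vertices on the imaginary time circle, joined by segments along which a rung keeps its state. Segments with $w>0$ are connected if they meet at a vertex. We call the connected components clusters.

Each cluster $\gamma$ carries a conserved value $M_\gamma$ of $S^z$. Rotating the spins of a single cluster by $\pi$ about the $y$ axis preserves the amplitude of the history. Indeed, each vertex is invariant up to one sign per leg, and the signs at the two ends of a segment cancel. Cross terms therefore drop out, and

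$$
Z\langle(S^z)^2\rangle=\sum_{\rm histories}({\rm amplitude})\sum_\gamma M_\gamma^2. \tag{12}
$$

Mark a set $\Gamma$ of clusters, with $n$ vertices and total weight $W_\Gamma(\tau)$ at time $\tau$, and sum over all histories containing it. Between the vertices of $\Gamma$, the set $A$ of unmarked rungs evolves with $e^{-sK_A}$. Each marked vertex acts on these rungs by an operator of norm at most $v$. By (8), the Schatten norms obey $\|e^{-sK_A}\|_{\beta/s}\le Z^{s/\beta}$. As in Ref. [4], Hölder's inequality then bounds the modulus of the sum by

$$
Z\,v^n\exp\Big(-g\int W_\Gamma\,d\tau\Big). \tag{13}
$$

We shall need to count marked diagrams in which every vertex is connected to one of at most $k$ given space-time points. Give such a diagram the weight $v^ne^{-\kappa\int W_\Gamma}$, and choose a forest of segments joining its vertices to these points. There are at most $C^{n+1}$ choices for the shape of the forest, the bonds and the states. Together with the edge lengths they determine the diagram. Each length integral gives at most $1/\kappa$, so the total weight is at most $C(Cv/\kappa)^n$. If the times of the first and last vertex are prescribed, two integrations are absent, and the bound becomes $n^2C^nv^2(v/\kappa)^{n-2}$.

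Let $\mathcal Z_k$ be the sum over histories with a marked set $\Gamma$ such that all $M_\gamma\neq0$, $\sum_\gamma M_\gamma=k/2$, and $W_\Gamma=k$ at some time. Let $Z(k)$ be the trace of $e^{-\beta K}$ over $S^z=k/2$. Then

$$
\big|Z\langle(S^z)^2\rangle-\tfrac12\mathcal Z_1\big|\le CL\,Ze^{-2\beta(g-Ct)}, \tag{14}
$$

$$
\big|Z(k)-\mathcal Z_k\big|\le e^{CL}Ze^{-(k+1)\beta(g-Ct)}. \tag{15}
$$

For (14), the clusters left over in (12) have $W_\gamma\ge2$ at all times. Apply (13), root each cluster on one of the $L$ rungs at time zero, and count with $\kappa$ a large multiple of $t$. The factor $M_\gamma^2\le C(n+1)^2$ is harmless.

For (15), use inclusion-exclusion to write the indicator of $S^z=k/2$ as $\sum_\Gamma c(\Gamma)$. The sum runs over sets of clusters with $M_\gamma\ne0$, and

$$
c(\Gamma)=\sum_{\Gamma'\subset\Gamma}(-1)^{|\Gamma|-|\Gamma'|}\,{\bf 1}\Big[\sum_{\gamma\in\Gamma'}M_\gamma=k/2\Big].
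$$

If $c(\Gamma)\ne0$, then $W_\Gamma\ge k$ at all times. If equality holds at some time, only $\Gamma'=\Gamma$ contributes, and these terms form $\mathcal Z_k$. All other terms have $W_\Gamma\ge k+1$ throughout and $|c(\Gamma)|\le2^{|\Gamma|}$. Their sum is bounded by exponentiating the count for one cluster.

In $\mathcal Z_k$ we call a time simple if $W_\Gamma=k$. The marked rungs then hold exactly $k$ electrons, all with spin up, in one of at most $(2L)^k$ configurations. Summing over all histories during a simple interval gives $e^{-sH_k}$. The Hermitian operator $H_k$, described below, acts on the marked configuration together with the unmarked rungs.

Simple intervals are separated by excursions, during which $W_\Gamma\ge k+2$ by parity. A connected piece of an excursion with no incoming line has $M=0$, and hence no outgoing line. It would be a whole cluster with $M_\gamma=0$. The condition on $\Gamma$ thus says precisely that every piece has an incoming line, or equivalently an outgoing one. Let $\mathcal B(\tau)$ be the operator obtained by summing such excursions of duration $\tau$. Then

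$$
\mathcal Z_k={\rm Tr}\,e^{-\beta H_k}+\sum_{r\ge1}\frac\beta r\int\delta\Big(\beta-\sum_i(s_i+\tau_i)\Big)\,{\rm Tr}\prod_{i=1}^r\big[\mathcal B(\tau_i)e^{-s_iH_k}\big]\prod_i ds_i\,d\tau_i . \tag{16}
$$

Take $\kappa=J'/(2k+6)$, so that $gW_\Gamma\ge E+\kappa+\kappa W_\Gamma$ during an excursion. By Hölder's inequality, the block of $\mathcal B(\tau)$ between marked configurations $\alpha$ and $\alpha'$ has Schatten $\beta/\tau$ norm at most $b_{\alpha'\alpha}Z^{\tau/\beta}$. Here $b_{\alpha'\alpha}$ is the sum of $v^ne^{-g\int W_\Gamma}$ over the excursions. Each excursion has $n\ge2$. Counting from the incoming or the outgoing lines shows that all row and column sums of $b$ are at most $Cv^2e^{-(E+\kappa)\tau}$.

By Birkhoff's theorem, $b$ is entrywise at most this number times a convex combination of permutation matrices. Decomposing $\mathcal B$ accordingly gives

$$
\|\mathcal B(\tau)\|_{\beta/\tau}\le Cv^2e^{-\kappa\tau}\big[(2L)^kZe^{-\beta E}\big]^{\tau/\beta}. \tag{17}
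$$

We show next that

$$
{\rm Tr}\,e^{-\beta H_k}\le\mathcal A\,Ze^{-\beta E},\qquad \mathcal A=(2L)^k(t/\eta)^Ce^{C\beta\eta}. \tag{18}
$$

Granting this, apply Hölder's inequality to (16). Each $\tau_i$ integral gives $Cv^2/\kappa\le C\eta$, and the $s_i$ integrals give at most $\beta^{r-1}/(r-1)!$. Hence

$$
|\mathcal Z_k|\le\mathcal A\,Ze^{-\beta E+C\beta\eta}. \tag{19}
$$

Together with (14), this is the upper bound on $\chi$ in (5). Together with (15), letting $\beta\to\infty$ at fixed $L$, it gives $\Delta_k\ge E-C\eta$ for every $L$.

It is in (18) that the bubble appears. The operator $H_k$ contains the rung energies and all bond terms between unmarked rungs. It also contains the vertices with marked legs that preserve $W_\Gamma$, whose unmarked legs have $w=0$. Apart from exchange, these vertices are of two kinds:

- The marked electrons hop as spinless fermions, with amplitude $t$, among empty and marked rungs.
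- A marked QP changes places with a singlet. The two singlet overlaps reduce this amplitude to $t/2$ in modulus.

A *bubble* is a maximal interval of empty or marked rungs that contains a marked one. The rungs adjacent to bubbles are *walls*. There are at most $k$ bubbles and $2k$ walls. We eliminate the terms that move the walls in three steps.

(i) The exchange terms touching a marked rung or a wall connect each basis state to at most $C$ others. Their sum has norm at most $CJ$, and we drop it.

(ii) The interchange of a marked QP and a singlet on one bond is $(t/2)(U+U^\dagger)$, with $U$ a partial isometry. It is bounded below by $-(t/2)(U^\dagger U+UU^\dagger)$. All these terms together are therefore bounded below by a potential $-t/2$ acting on marked electrons at each end of each bubble.

(iii) Let $Y$ collect the unmarked hops along the legs that touch a wall. Such a hop also touches a wall afterwards, so $Y$ is Hermitian, and $\|Y\|\le Ct$ as in (i). Let $D$ project on the configurations in which some wall has $w>0$. A singlet wall can only give away an electron. If the receiving rung lay in a bubble, it becomes a singly occupied wall. Otherwise the donor becomes one. Thus $(1-D)Y(1-D)=0$, and (6) gives $Y\ge-C\eta-J'D/8$. The last term is absorbed by the rung energies of the walls.

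At a total cost $C\eta$ we have reached an operator that conserves the bubbles, their lengths $\ell_i$ and their electron numbers $k_i$. It is a sum of independent terms for the bubbles, the walls and the remaining set $A$ of rungs. The walls contribute at most $e^{C\beta\eta}$ to the trace. By (8) and (9), the remaining rungs contribute

$$
Z_A\le Z\exp\Big(-\beta P\sum_i\ell_i+C\beta\eta\Big).
$$

Inside a bubble the electrons are free. Their motion along the legs, measured from $-2t$, has the quadratic form

$$
t\sum_{x=1}^{\ell-1}|\psi_{x+1}-\psi_x|^2+\frac t2\big(|\psi_1|^2+|\psi_\ell|^2\big).
$$

Extend $\psi$ by $\psi_0=\psi_1/2$ and $\psi_{\ell+1}=\psi_\ell/2$. The form becomes the Dirichlet form on $\ell+2$ sites, and the norm of $\psi$ does not decrease. By the min-max principle, the $j$th bonding level is at least

$$
\varepsilon_0-\frac\eta2+2t\Big(1-\cos\frac{\pi j}{\ell+3}\Big). \tag{20}
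$$

The antibonding levels lie $2t$ higher. The lowest energy $e(\ell,m)$ of $m\le k$ electrons therefore satisfies

$$
e(\ell,m)+P\ell\ge m\varepsilon_0+\sigma_m^{1/3}E_P-C\eta . \tag{21}
$$

To check this, put $u=\ell+3$ and $u_*=(t/P)^{1/3}$. If $u<cu_*$ with $c$ small, the confinement energy of the first level alone is at least $4t/u^2\ge\sigma_m^{1/3}E_P$. Otherwise the confinement energies sum to at least $\pi^2t\sigma_m/u^2-Ct/u^4$, and $t/u^4\le C\eta$. Finally, $\min_u(\pi^2t\sigma_m/u^2+Pu)=\sigma_m^{1/3}E_P$.

A bubble has at most $L$ positions and $(2\ell)^m$ states. We use (21) for $\ell\le Cu_*$. For larger $\ell$, half of $P\ell$ already exceeds $\sigma_m^{1/3}E_P$, and the other half makes the sum over $\ell$ converge, since $\beta P\ge a/2$. Because $\sigma_m/m^3$ decreases with $m$, we have $\sum_i\sigma_{k_i}^{1/3}\ge\sigma_k^{1/3}$. Summing over all bubbles now proves (18).

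The upper bound on $\Delta_k$ is variational. The lower bounds on $\Delta_1$ and $\Delta_2$ show that the ground states of ladders of every length are singlets. Choose $\ell$ by

$$
\ell+1=\big\lceil(2\pi^2\sigma_kt/P)^{1/3}\big\rceil .
$$

Put $k$ up electrons in the lowest bonding standing waves of the first $\ell$ rungs, and put the other rungs in their ground state. The connecting bonds have nonpositive mean. By (9), this state lies above the ground state by at most

$$
k\varepsilon_0+\frac{\pi^2t\sigma_k}{(\ell+1)^2}+P\ell+C\eta\le E+C\eta .
$$

This completes the proof of (4).

A single trial state does not give a lower bound on $\chi$, because $\langle(S^z)^2\rangle$ must be shown to grow in proportion to $L$. We obtain this from many nearly independent insertions of a bubble. Take $k=1$ and $\ell$ as above, and choose $\lfloor L/\ell\rfloor$ disjoint blocks of $\ell$ rungs. In a block $I$, let $|b\rangle$ be the one-electron state just used, which is an eigenstate of $K_I$ with energy $e_b$. Let $|j\rangle$ run over an eigenbasis of $K_I$ with $S^z=0$, with energies $e_j$.

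Attach to each block an uncoupled auxiliary system. It has states $|j\rangle$ of energy $e_j$, and one more state $|*\rangle$ of energy $-T\ln Z_\ell$, whose thermal probability is at least $1/2$. Until the end of the proof, $K$ and $\langle\cdot\rangle$ include these systems, while $S^z$ refers to the ladder only. This does not change $\chi$. The operator

$$
O=\sum_j|b\rangle\langle j|\otimes|j\rangle\langle *|
$$

has norm one and raises $S^z$ by $1/2$. By (9), the block has $S^z\ne0$ with probability at most $C\ell\eta/J'\ll1$, so $\langle O^\dagger O\rangle\ge1/4$. If $V$ denotes the bond terms leaving the block, then

$$
[K,O]=\omega_0O+[V,O],\qquad \omega_0=e_b+T\ln Z_\ell\le E+C\eta .
$$

Let $\rho=e^{-\beta K}/{\rm Tr}\,e^{-\beta K}$, with eigenvalues $\rho_m$ belonging to the energies $K_m$. Let $\lambda$ be the measure that gives weight $\rho_m|O_{nm}|^2$ to the energy transfer $\omega=K_n-K_m$. Its mass is at least $1/4$, and

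$$
\Big|\int(\omega-\omega_0)\,d\lambda\Big|=\big|\langle O^\dagger[V,O]\rangle\big|\le C\eta,\qquad \int(\omega-\omega_0)^2d\lambda\le\|[V,O]\|^2\le Ct^2. \tag{22}
$$

In the first estimate, exchange contributes $O(J)$. Hopping drops out of $O^\dagger VO$, since $|b\rangle$ has a definite particle number. In $O^\dagger OV$, write a hopping term as $h=D_yh+(1-D_y)hD_y$, where $y$ is its rung outside the block. As $D_y$ commutes with $O^\dagger O$, its contribution is at most $Ct\langle D_y\rangle^{1/2}\le C\eta$.

By (22) and Cantelli's inequality, $\lambda$ has mass at least $c\eta^2/t^2$ below $\omega_0+C\eta$. By Chebyshev's inequality, half of this lower bound lies within $Ct^2/\eta$ of $\omega_0$. Hence some interval of length $T$, with center $\omega_1\le E+C\eta$, has mass at least $c(T/t)^4$. We filter $O$ with a Gaussian, a device also used in quantum Gibbs samplers [8]:

$$
B_{nm}=O_{nm}\,e^{-\beta^2(\omega-\omega_1)^2},\qquad \tilde B=\rho^{-1}B\rho,\qquad F=\tilde BB^\dagger-B^\dagger B .
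$$

Then $\langle B^\dagger B\rangle\ge c(T/t)^4$. Both $B$ and $e^{-\beta\omega_1-1/4}\tilde B$ are averages of $e^{isK}Oe^{-isK}$, multiplied by phases, over a Gaussian distribution of times $s$ of width $O(\beta)$. Cyclicity of the trace gives, for every operator $X$,

$$
\langle FX\rangle=\langle B^\dagger[X,B]\rangle . \tag{23}
$$

Let $\mathcal F=\sum_iF_i$ be the sum over the blocks. Taking $X=S^z$ gives

$$
\langle\mathcal FS^z\rangle=\frac12\sum_i\langle B_i^\dagger B_i\rangle\ge c\,\frac L\ell\Big(\frac Tt\Big)^4 .
$$

Next take $X=F_j^\dagger$. We use the Lieb-Robinson bound for a chain with bond terms of norm at most $v$ and arbitrary on-site terms [9]. It states that operators of norm one, supported on intervals a distance $d$ apart, satisfy $\|[X(s),X']\|\le Ce^{Cv|s|-d}$. Summing over $j$ and averaging over the Gaussian times gives

$$
\langle\mathcal F\mathcal F^\dagger\rangle\le\sum_{i,j}\|[F_j^\dagger,B_i]\|\le C\,\frac L\ell\,\beta t\,e^{\beta(E+C\eta)} .
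$$

The Cauchy-Schwarz inequality now yields

$$
\langle(S^z)^2\rangle\ge\frac{|\langle\mathcal FS^z\rangle|^2}{\langle\mathcal F\mathcal F^\dagger\rangle}\ge c\,\frac L\ell\Big(\frac Tt\Big)^9e^{-\beta(E+C\eta)} . \tag{24}
$$

Since $T\le\eta\ll t$, both $T\ln(t/T)$ and $T\ln\ell$ are at most $C\eta\ln(t/\eta)$. This proves the remaining half of (5), and with it the theorem.

We now remap the results from fixed $\mu$ to fixed hole density. The pressure is convex, and $1-n_h=\partial P/\partial\nu$. Let $\eta/t\to0$ with the ratios of $t^*$, $J$, $\nu$ and $T$ to $\eta$ converging. By (10), $1-n_h$ tends to the boson density wherever the limiting boson pressure is differentiable. We may thus regard $p$ as a function of $n_h$. For general $V^*$ it is given by the solution of the XXZ chain [5]. Table I lists two elementary cases, and both satisfy the hypothesis $p\ge a\eta$ at fixed $0<n_h<1$.

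**Table I.** Leading pressure and bubble energy at fixed $n_h$, with $\phi=\sin\pi n_h+\pi(1-n_h)\cos\pi n_h$. In the first row the bosons are free fermions with Fermi momentum $\pi(1-n_h)$. In the second they are a classical lattice gas.

| regime | $p$ | $E_p$ |
|---|---|---|
| $T=0$, $J=8t^2/J'$ | $2t^*\phi/\pi$ | $3\cdot4^{1/3}\,t\,(t\phi/J')^{2/3}$ |
| $t^2/J',\,J\ll T\ll t$ | $T\ln(1/n_h)$ | $\frac32\,(2\pi^2tT^2\ln^2n_h)^{1/3}$ |

At $T=0$, the cases $k=1,2$ of (4) read

$$
E_B=J'-6t+3(2\pi^2tp^2)^{1/3}+O(\eta),\qquad \Delta_2=J'-6t+\tfrac32(10\pi^2tp^2)^{1/3}+O(\eta). \tag{25}
$$

The pressure increases with $\nu$ while $n_h$ decreases, so the leading doping dependence of both energies is a *decrease*. In the first row of Table I, for example, $d\phi/dn_h=-\pi^2(1-n_h)\sin\pi n_h<0$. The correction scales there as $J'^{-2/3}$ and cannot appear at any order of an expansion in $t/J'$. The binding energy at fixed doping also lies almost $2t$ below the value $J'-4t$ for two holes in an undoped ladder [1].

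The triplet gap is smaller than the binding energy by $(2-5^{1/3})E_p+O(\eta)$, because two QPs can share a bubble. This mechanism differs from the binding of a magnon to a hole pair [10]. It also means that the activation energy of $\chi$ exceeds half the triplet gap.

In the second regime of Table I, (5) becomes

$$
T\chi=\exp\Big[-\beta\varepsilon_0-\tfrac32\big(2\pi^2\beta t\ln^2n_h\big)^{1/3}\big(1+o(1)\big)\Big].
$$

The stretched exponential has the Donsker-Varadhan form [11]. It is absent from a description by a fixed QP band with weight proportional to $n_h$, such as the one fitted in Ref. [2].

In conclusion, we have determined the doping dependence of the binding energy and spin gaps, and the activation energy of the susceptibility, of the $t$-$J$ ladder at large rung exchange. A single bubble energy, fixed by the pressure of the pair liquid, governs all of them.

The result is asymptotic, and the gaps are grand canonical. We have not optimized the constants, and the simulated point $J'=5t$, $J=t/2$ of Ref. [2] is not in the range $\eta\ll t$. The theorem shows that the increase of the fitted gap found there does not persist in the strong coupling limit, but it does not contradict those data. Nor does it cover a phase separated ground state, where $p=0$.

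Finally, Grover [4] very recently proved a spin gap at every chemical potential for the strongly attractive Hubbard model, using winding paths, which also appear in Ref. [12]. The marking of a path and the Hölder estimate (13) are taken from his work. There each hop is replaced by its norm, which gives one-sided bounds. The sharp term $\sigma_k^{1/3}E_p$ requires in addition the resummation (16), the bubble estimate (18) and, for the susceptibility, the lower bound (24).

---

[1] M. Troyer, H. Tsunetsugu and T. M. Rice, Phys. Rev. B **53**, 251 (1996).

[2] B. Ammon, M. Troyer, T. M. Rice and N. Shibata, Phys. Rev. Lett. **82**, 3855 (1999).

[3] Y. L. Lee, Y. W. Lee, C.-Y. Mou and Z. Y. Weng, cond-mat/9903059.

[4] T. Grover, *Rigorous lower bound on the Mott gap in the Hubbard model on arbitrary graphs*, arXiv:2612.19847.

[5] C. N. Yang and C. P. Yang, Phys. Rev. **150**, 321, 327 (1966); M. Takahashi, *Thermodynamics of One-Dimensional Solvable Models* (Cambridge University Press, 1999).

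[6] E. L. Nagaev, JETP Lett. **6**, 18 (1967); S. R. White and I. Affleck, cond-mat/0011098; I. Morera, A. Bohrdt, W. W. Ho and E. Demler, arXiv:2106.09600.

[7] A. H. MacDonald, S. M. Girvin and D. Yoshioka, Phys. Rev. B **37**, 9753 (1988).

[8] C.-F. Chen, M. J. Kastoryano and A. Gilyén, arXiv:2311.09207.

[9] B. Nachtergaele, H. Raz, B. Schlein and R. Sims, Commun. Math. Phys. **286**, 1073 (2009); B. Nachtergaele and R. Sims, arXiv:1410.8174.

[10] D. Poilblanc, O. Chiappa, J. Riera, S. R. White and D. J. Scalapino, cond-mat/0005403.

[11] M. D. Donsker and S. R. S. Varadhan, Commun. Pure Appl. Math. **32**, 721 (1979).

[12] M. Aizenman, E. H. Lieb, R. Seiringer, J. P. Solovej and J. Yngvason, Phys. Rev. A **70**, 023612 (2004).
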